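\documentclass[12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb,tikz-cd}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{proposition}[Theorem]{Proposition}
\newtheorem{lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[Theorem]{Definition}
\newtheorem{remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\rk}{rk}
\newcommand{\invlim}{\varprojlim}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\m}{\mathfrak{m}}

\begin{document}

\title{A short proof of formal GAGA for Brauer classes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $X$ be a proper scheme over an $I$-adically complete Noetherian ring $A$, and let $X_n$ be its reduction modulo $I^{n+1}$. We give short proofs of the theorems of Kresch and Mathur which compare the Brauer group of $X$ with those of the $X_n$. The proofs need fewer hypotheses. Over a local ring of positive residue characteristic, the N\'eron-Severi criterion for injectivity holds for every proper $X$. In characteristic zero, the base need not be local, and the cohomological Brauer group of $X$ equals that of $X_n$ once $n$ is large.
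\end{abstract}
\maketitle

\section{Introduction}
\label{sec:intro}

Over a complete base, a line bundle on a proper scheme can be reconstructed from its restrictions to the infinitesimal neighborhoods of the special fiber. For Brauer classes the corresponding statement depends on the characteristic. Let $A$ be an $I$-adically complete Noetherian ring, let $X$ be a proper scheme over $S=\Spec A$, and put $X_n=X\otimes_A A/I^{n+1}$. Whenever the base is given as a local ring $(A,\m,k)$, we take $I=\m$. Grothendieck \cite[Rem.\ 3.4 (a)]{Brauer3} asked whether
\[
\phi\colon H^2(X,\Gm)\to \invlim H^2(X_n,\Gm)
\]
is injective. Kresch and Mathur \cite{KM} answered with two theorems, and our purpose is to give simpler proofs of both. The first involves the image $\NS(X/S)$ of $\Pic(X)$ in the N\'eron-Severi group of $X_0$.

\begin{Theorem}\label{mainp}
Let $(A,\m,k)$ be a complete local Noetherian ring with $\mathrm{char}(k)=p>0$, and let $\ell>1$ be an integer prime to $p$. For a proper $A$-scheme $X$, these conditions are equivalent:
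\begin{itemize}
\item[(a)] $(\Pic(X_n))$ is a Mittag-Leffler system;
\item[(b)] $\phi$ is injective;
\item[(c)] $\phi$ is injective on $H^2(X,\Gm)[\ell]$;
\item[(d)] $\rk\NS(X/S)=\rk\NS(X_0)$.
\end{itemize}
If $A$ is a DVR and $X$ is smooth over $A$ with generic fiber $X_\eta$, then $\NS(X/S)$ may be replaced by $\NS(X_\eta)$ in \textup{(d)}.
\end{Theorem}

This contains \cite[Thm.\ 1.1]{KM} and its general form \cite[Thm.\ 8.3]{KM}. In the latter, (d) $\Rightarrow$ (a) is obtained when $X$ is flat, or when $k$ is finite or algebraically closed. For the second theorem, write $\Br'(Y)=H^2(Y,\Gm)_{\mathrm{tors}}$.

\begin{Theorem}\label{mainzero}
Let $A$ be an $I$-adically complete Noetherian $\Q$-algebra and $X$ a proper $A$-scheme. Then $(\Pic(X_n))$ is Mittag-Leffler, $\phi$ is injective, and $\Br'(X)\to\Br'(X_n)$ is bijective for all large $n$. In particular,
\[
\Br'(X)\xrightarrow{\sim}\invlim \Br'(X_n).
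\]
\end{Theorem}

The local case contains \cite[Thm.\ 1.2]{KM}. The general case also contains \cite[Thm.\ 12.1]{KM}, which allows a non-local base provided that it is reduced and $X$ is flat with normal fibers.

Two links between line bundles and Brauer classes come from earlier work. First, the Mittag-Leffler property implies that $\phi$ is injective. This is due to Binda-Porta \cite{BP}, after special cases by Grothendieck and Geisser-Morin \cite{GM}; we include the proof by Tannaka duality found in \cite[\S 3]{KM}. Second, torsion classes can be studied with the Kummer sequence and proper base change, as in \cite{GM}, \cite[Thm.\ 1.3 (3)]{BP} and \cite[\S 7]{KM}.

The main simplification is to make this second comparison at a fixed level $n$, and to express it through the subgroups
\[
K=\mathrm{Im}[\Pic(X)\to\Pic(X_0)],\qquad K_n=\mathrm{Im}[\Pic(X_n)\to\Pic(X_0)].
\]
For $\ell$ invertible in $A$, the map $\Br'(X)[\ell]\to\Br'(X_n)[\ell]$ is surjective with kernel $(K_n+\ell K_0)/(K+\ell K_0)$ (Lemma \ref{kummer}). In residue characteristic $p$ this gives (c) $\Rightarrow$ (d) at once, with no computation of derived limits. In characteristic zero, all of Theorem \ref{mainzero} follows as soon as the one chain $(K_n)$ stabilizes. Over a local ring we see this from the obstruction classes of a single family of line bundles on $X_0$ (Proposition \ref{stable}). This replaces \cite[\S\S 11--12]{KM}: the Picard schemes of the thickenings, their semi-abelian quotients, their Galois cohomology and the Leray spectral sequence are not needed.

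The same family gives (d) $\Rightarrow$ (a). Here \cite[\S\S 6, 10]{KM} argues by cases, using the Picard stack and strong Artin approximation when $X$ is flat, and Picard schemes or Lipman's Witt vector analogue otherwise. We give one argument for all cases (Theorem \ref{lifting}). It adapts the ultraproduct proof of strong approximation, due to Becker-Denef-Lipshitz-van den Dries \cite{BDLD} and Popescu \cite{Handbook} (see also \cite[\S 3]{Rond}), so that it applies to line bundles without any representability over $A$. N\'eron-Popescu desingularization is used for this implication only. A reader interested in characteristic zero can skip Sections \ref{sec:lifting} and \ref{sec:p}.

No result of \cite{KM} is assumed below.

\section{Preliminaries}
\label{sec:prelim}

We keep the notation of the introduction and put $A_n=A/I^{n+1}$. Thus
\[
K\subset\dots\subset K_2\subset K_1\subset K_0=\Pic(X_0).
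\]
These groups are written additively.

An inverse system $(E_n)$ is \emph{Mittag-Leffler} if for each $m$ the image of $E_n\to E_m$ is independent of $n$ for large $n$. In that case $\invlim E_n$ surjects onto this stable image. Systems of modules of finite length are Mittag-Leffler, and so are quotients and extensions of Mittag-Leffler systems of abelian groups \cite[Ch.\ 0, 13.1--13.2]{EGA}.

Let $Z\subset Y$ be a closed subscheme with nilpotent ideal $\cJ$, and suppose that $\cJ^2=0$ or that $Y$ is a $\Q$-scheme. The logarithm, which in the first case means $1+x\mapsto x$, identifies the kernel $1+\cJ$ of $\cO_Y^\times\to\cO_Z^\times$ with $\cJ$. Zariski cohomology then gives the classical exact sequence
\begin{equation}\label{eqn.obs}
H^1(Y,\cJ)\to\Pic(Y)\to\Pic(Z)\to H^2(Y,\cJ),
\end{equation}
natural in the pair $(Y,Z)$. We call the image of a line bundle under the last map its \emph{obstruction}.

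\section{From line bundles to Brauer classes}
\label{sec:gerbes}

We use the following theorem of Bhatt and Halpern-Leistner \cite[Thm.\ 7.4]{BHL}: if $\mathcal{G}$ is an algebraic stack of finite type over $A$ with affine diagonal, then restriction is an equivalence of groupoids
\begin{equation}\label{eqn.tannaka}
\mathrm{Hom}_A(X,\mathcal{G})\xrightarrow{\sim}\invlim\mathrm{Hom}_A(X_n,\mathcal{G}).
\end{equation}
For $\mathcal{G}=B\Gm$ this is Grothendieck's existence theorem for line bundles.

\begin{lemma}\label{gerbe}
If $(\Pic(X_n))$ is Mittag-Leffler, then $K_n=K$ for large $n$, and $\phi$ is injective.
\end{lemma}

\begin{proof}
For large $n$, every element of $K_n$ lifts to $\invlim_j\Pic(X_j)$, and hence to $\Pic(X)$ by the existence theorem. So $K_n=K$.

Let $\mathcal{G}\to X$ be a $\Gm$-gerbe whose class lies in $\mathrm{Ker}(\phi)$. The set $\Sigma_n$ of isomorphism classes of its sections over $X_n$ is nonempty, and $\Pic(X_n)$ acts transitively on it. The image of $\Sigma_n\to\Sigma_m$ is therefore an orbit of $\mathrm{Im}[\Pic(X_n)\to\Pic(X_m)]$. These orbits decrease with $n$, so they stabilize when the groups do. Hence $\invlim\Sigma_n\neq\emptyset$. Choosing representatives of an element of this limit, and isomorphisms between consecutive ones, we obtain from \eqref{eqn.tannaka} a morphism $X\to\mathcal{G}$. The composite $X\to\mathcal{G}\to X$ agrees with the identity on each $X_n$, so it is the identity, by \eqref{eqn.tannaka} with target $X$. Thus $\mathcal{G}$ is trivial.
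\end{proof}

\begin{lemma}\label{kummer}
Let $\ell$ be a positive integer invertible in $A$. There is an embedding $K_0/(K+\ell K_0)\subset\Br'(X)[\ell]$ such that, for every $n$, the sequence
\[
0\to (K_n+\ell K_0)/(K+\ell K_0)\to\Br'(X)[\ell]\to\Br'(X_n)[\ell]\to0
\]
is exact.
\end{lemma}

\begin{proof}
Let $Y$ be $X$ or one of the $X_n$. Restriction identifies $H^2(Y,\mu_\ell)$ with $H=H^2(X_0,\mu_\ell)$. For $X_n$ this is the topological invariance of \'etale cohomology, and for $X$ it is proper base change over the Henselian pair $(A,I)$ \cite[Cor.\ 1]{Gabber}. The Kummer sequence therefore gives exact sequences
\[
0\to\Pic(Y)/\ell\Pic(Y)\to H\to\Br'(Y)[\ell]\to0,
\]
compatible with restriction. Taking $Y=X_0$ embeds $K_0/\ell K_0$ in $H$. It follows that $\Br'(X)[\ell]$ is the quotient of $H$ by $(K+\ell K_0)/\ell K_0$, and that $\Br'(X_n)[\ell]$ is the quotient of $H$ by $(K_n+\ell K_0)/\ell K_0$.
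\end{proof}

\section{Algebraically trivial line bundles}
\label{sec:family}

Let $Y$ be a proper scheme over a field $k$. Its Picard functor is represented by a group scheme $\underline{\Pic}_{Y/k}$, locally of finite type \cite{Murre}. The identity component $\underline{\Pic}^0_{Y/k}$ is then of finite type.

\begin{definition}
Let $\Pic^0(Y)\subset\Pic(Y)$ be the preimage of $\underline{\Pic}^0_{Y/k}(k)$, that is, the group of line bundles which are algebraically trivial over $\bar k$. Put $\NS(Y)=\Pic(Y)/\Pic^0(Y)$. Over a local base $(A,\m,k)$, let $\Pic^0(X_n)\subset\Pic(X_n)$ be the preimage of $\Pic^0(X_0)$, and let $\NS(X/S)$ be the image of $K$ in $\NS(X_0)$.
\end{definition}

These definitions agree with those of \cite[\S 4]{KM}. The group $\NS(Y)$ embeds in $\NS(Y_{\bar k})$, so it is finitely generated by the theorem of the base \cite[Exp.\ XIII, Thm.\ 5.1]{SGA6}.

\begin{lemma}\label{family}
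There are a finitely generated $k$-algebra $D$ and a line bundle $\cL$ on $Y\otimes_kD$ such that every element of $\Pic^0(Y)$ is the fiber $\cL_t$ at some $k$-algebra homomorphism $t\colon D\to k$.
\end{lemma}

\begin{proof}
Since a Poincar\'e bundle need not exist, we rigidify. A nonzero function on $Y$ is nonzero on some infinitesimal neighborhood of a closed point. As $H^0(Y,\cO_Y)$ has finite dimension, it injects into $H^0(Z,\cO_Z)$ for some finite closed subscheme $Z\subset Y$. For such a $Z$, the functor of line bundles on $Y$ with a trivialization along $Z$ is representable, carries a universal line bundle, and is a torsor over $\underline{\Pic}_{Y/k}$ under an affine group scheme of finite type (Raynaud \cite[\S 2]{Raynaud}; see also \cite[\S 8.1 and \S 8.3, Thm.\ 3]{BLR}). The part $T$ lying over $\underline{\Pic}^0_{Y/k}$ is thus a $k$-scheme of finite type. Every line bundle on $Z$ is trivial, so every element of $\Pic^0(Y)$ comes from $T(k)$. Take for $\Spec D$ the disjoint union of the members of a finite affine open cover of $T$.
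\end{proof}

\section{Lifting via ultrapowers}
\label{sec:lifting}

In this section $(A,\m,k)$ is a complete local Noetherian ring, of any characteristic. We show that $(\Pic^0(X_n))$ is Mittag-Leffler.

Fix a nonprincipal ultrafilter $\mathcal{U}$ on $\mathbb{N}$. The \emph{ultrapower} of a group or ring $E$ is $E^*=\varinjlim_{U\in\mathcal{U}}E^U$. Its elements are sequences in $E$, two being identified if they agree on a member of $\mathcal{U}$. This is an exact functor on abelian groups, and it takes fields to fields. A finite $A$-module $V$ is finitely presented, so
\begin{equation}\label{eqn.ultra}
V\otimes_AA^U=V^U,\qquad V\otimes_AA^*=V^*.
\end{equation}
In particular $A^U$ and $A^*$ are flat over $A$, and $A^*/\m^{j+1}A^*=A_j^*$.

For an $A$-algebra $R$, put $P(R)=\Pic(X\otimes_AR)$. The functor $P$ commutes with filtered colimits. Hence the projections $A_j^U\to A_j$ define homomorphisms
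\[
c\colon P(A_j^*)=\varinjlim_U P(A_j^U)\to\varinjlim_U P(A_j)^U=\Pic(X_j)^*.
\]

\begin{lemma}\label{assemble}
For every $(\lambda_j)\in\invlim_j\Pic^0(X_j)^*$ there is $(\xi_j)\in\invlim_jP(A_j^*)$ with $c(\xi_j)=\lambda_j$ for all $j$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{family} to $X_0$, and write $\lambda_0=(\cL_{t_n})_n$. The $t_n$ together form a homomorphism $D\to k^{\mathbb{N}}\to k^*$. Let $\xi_0\in P(k^*)$ be the image of $\cL\in P(D)$. Then $c(\xi_0)=\lambda_0$.

Suppose $\xi_j$ has been found. Let $\cJ$ be the square-zero ideal of $X_j$ in $X_{j+1}$, and put $V^i=H^i(X_{j+1},\cJ)$, a finite $A$-module. Form \eqref{eqn.obs} after the flat base change $A\to A^U$, apply the projections $A^U\to A$, and take the colimit over $U$. The result is a commutative diagram with exact rows
\[
\begin{tikzcd}[column sep=18pt]
V^1\otimes_AA^* \arrow[r]\arrow[d] & P(A_{j+1}^*) \arrow[r]\arrow[d,"c"] & P(A_j^*) \arrow[r]\arrow[d,"c"] & V^2\otimes_AA^* \arrow[d]\\
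(V^1)^* \arrow[r] & \Pic(X_{j+1})^* \arrow[r] & \Pic(X_j)^* \arrow[r] & (V^2)^*.
\end{tikzcd}
\]
The outer vertical arrows are bijective by \eqref{eqn.ultra}. Since $\lambda_j$ lifts to $\lambda_{j+1}$, the obstruction of $\xi_j$ vanishes, and $\xi_j$ lifts to some $\xi'\in P(A_{j+1}^*)$. The difference $\lambda_{j+1}-c(\xi')$ comes from an element of $(V^1)^*=V^1\otimes_AA^*$. Adding the image of that element to $\xi'$ gives $\xi_{j+1}$.
\end{proof}

The next fact is standard in approximation theory (cf.\ \cite{Handbook}).

\begin{lemma}\label{regular}
The ring $B=\invlim_jA_j^*$ is a complete local Noetherian ring with $B/\m^{j+1}B=A_j^*$. It is a filtered colimit of smooth $A$-algebras.
\end{lemma}

\begin{proof}
It is the completion of $A^*$ along the finitely generated ideal $\m A^*$, and $A^*/\m A^*=k^*$ is a field. This gives the first assertion \cite[Tags 05GG, 05GH]{Stacks}. Each $A_j^*$ is flat over $A_j$, so $B$ is flat over $A$ by the local criterion \cite[Thm.\ 22.3]{Matsumura}. The closed fiber $k^*$ is geometrically regular over $k$, because $k'\otimes_kk^*=(k')^*$ is a field for each finite extension $k'/k$. Now a flat local homomorphism of complete local Noetherian rings with geometrically regular closed fiber is regular \cite[Tag 07PM]{Stacks}. By N\'eron-Popescu desingularization, a regular homomorphism of Noetherian rings is a filtered colimit of smooth ones (\cite{Popescu}, \cite[Tag 07GC]{Stacks}).
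\end{proof}

\begin{Theorem}\label{lifting}
For every $m$ there is an $n\geq m$ such that $L|_{X_m}$ extends to $X$ for all $L\in\Pic^0(X_n)$. Consequently $(\Pic^0(X_n))$ is Mittag-Leffler.
\end{Theorem}

\begin{proof}
Suppose that for some $m$ and every $n\geq m$ there is an $L_n\in\Pic^0(X_n)$ such that $L_n|_{X_m}$ does not extend to $X$. For fixed $j$ the restrictions $L_n|_{X_j}$ are defined for all but finitely many $n$, so they determine $\lambda_j\in\Pic^0(X_j)^*$. The $\lambda_j$ are compatible. Let $(\xi_j)$ be as in Lemma \ref{assemble}. By the existence theorem over $B$, the $\xi_j$ come from an element of $P(B)$. By Lemma \ref{regular}, that element comes from some $\zeta\in P(C)$, where $C\to B$ is a homomorphism from a smooth $A$-algebra.

As $C$ is finitely presented, $C\to B\to A_m^*$ factors through an $A$-algebra map $(g_n)_{n\in U}\colon C\to A_m^U$ for some $U\in\mathcal{U}$. The equation $c(\xi_m)=\lambda_m$ now says that
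\[
P(g_n)(\zeta)=L_n|_{X_m}
\]
for all $n$ in some member of $\mathcal{U}$. Choose one such $n$. Since $C$ is smooth and $A$ is complete, $g_n\colon C\to A_m$ lifts to an $A$-algebra map $g\colon C\to A$. Then $P(g)(\zeta)\in\Pic(X)$ extends $L_n|_{X_m}$, a contradiction.

For the last assertion, note that an extension of $L|_{X_m}$ to $X$ restricts to an element of $\Pic^0(X_j)$ for every $j$.
\end{proof}

\section{N\'eron-Severi jumps in residue characteristic $p$}
\label{sec:p}

\begin{proof}[Proof of Theorem \ref{mainp}]
Lemma \ref{gerbe} gives (a) $\Rightarrow$ (b), and (c) is a special case of (b).

(c) $\Rightarrow$ (d). The ideal of $X_n$ in $X_{n+1}$ is killed by $p$. By \eqref{eqn.obs}, the $p$th power of any line bundle on $X_n$ extends to $X_{n+1}$. Hence $p^nK_0\subset K_n$, and $K_n+\ell K_0=K_0$ for all $n$. Lemma \ref{kummer} now gives
\[
\mathrm{Ker}(\phi)[\ell]=K_0/(K+\ell K_0).
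\]
If (d) fails, then $K_0/K$ surjects onto $\mathbb{Z}$, so this group surjects onto $\mathbb{Z}/\ell\mathbb{Z}$ and is nonzero.

(d) $\Rightarrow$ (a). Let $N_n$ be the image of $K_n$ in $\NS(X_0)$. The $N_n$ decrease and contain the subgroup $\NS(X/S)$, which has finite index. So they stabilize. Now (a) follows from Theorem \ref{lifting} and the exact sequences
\[
0\to\Pic^0(X_n)\to\Pic(X_n)\to N_n\to0.
\]

Finally, let $A$ be a DVR and $X$ smooth, and fix a prime $q\neq p$. For either geometric fiber $Y$, the group $\Pic^0(Y)$ is divisible, being the group of points of an abelian variety. The Kummer sequence therefore embeds $\NS(Y)\otimes\Q_q$ in $H^2(Y,\Q_q(1))$. Smooth and proper base change identifies these cohomology groups for the two fibers, compatibly with the Chern classes of line bundles on $X$. Thus a line bundle on $X$ has finite order in $\NS(X_0)$ if and only if it has finite order in $\NS(X_\eta)$. Since $X$ is regular, $\Pic(X)\to\Pic(X_\eta)$ is surjective. It follows that $\rk\NS(X/S)=\rk\NS(X_\eta)$.
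\end{proof}

\begin{remark}
It is left open in \cite[Rem.\ 8.4]{KM} whether $\mathrm{Ker}(\phi)[\ell]$ can vanish, for some $\ell>1$ prime to $p$, while ${\invlim}^1\Pic(X_n)\neq0$. By (c) $\Rightarrow$ (a), it cannot.
\end{remark}

\section{Formal GAGA in characteristic zero}
\label{sec:zero}

From now on $A$ contains $\Q$. Put $\cJ_n=I\cO_{X_n}$. We may apply \eqref{eqn.obs} to $X_0\subset X_n$ in one step, and obtain exact sequences, compatible as $n$ varies:
\begin{gather}
H^1(X_n,\cJ_n)\to\Pic(X_n)\to K_n\to0,\label{eqn.kernel}\\
0\to K_n\to K_0\to H^2(X_n,\cJ_n).\label{eqn.image}
\end{gather}
The next proof combines two known ideas. The algebraic variation of obstructions goes back to Oort \cite{Oort} (see also \cite[\S 2]{Pirozhkov} and \cite[\S 10]{KM}), and the use of ranks is as in \cite[Prop.\ 11.8]{KM}.

\begin{proposition}\label{stable}
Let $(A,\m,k)$ be a complete local Noetherian ring with $\mathrm{char}(k)=0$. Then the chain $(K_n)$ stabilizes.
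\end{proposition}

\begin{proof}
Choose a coefficient field $k\subset A$, and let $D$ and $\cL$ be given by Lemma \ref{family} for $X_0$. The obstruction to extending $\cL$ to $X_n\otimes_kD$ lies in $H^2(X_n,\cJ_n)\otimes_kD$. Let $\mathfrak{a}_n\subset D$ be the ideal generated by its coordinates with respect to a $k$-basis of $H^2(X_n,\cJ_n)$. By the naturality of \eqref{eqn.obs}, a fiber $\cL_t$ belongs to $K_n$ if and only if $t(\mathfrak{a}_n)=0$. Since $D$ is Noetherian, there is an $N$ such that $\mathfrak{a}_0+\dots+\mathfrak{a}_N$ contains every $\mathfrak{a}_n$. So a fiber which belongs to $K_N$ belongs to every $K_n$. Hence the group $G=K_n\cap\Pic^0(X_0)$ is independent of $n\geq N$.

For $n\geq N$ the groups $K_n/G$ form a decreasing chain in the finitely generated group $\NS(X_0)$. Their ranks stabilize, so $K_n/K_{n+1}$ is finite for large $n$. By \eqref{eqn.image} it embeds in the $\Q$-vector space $H^2(X_{n+1},\cJ_{n+1})$, so it is zero.
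\end{proof}

\begin{proof}[Proof of Theorem \ref{mainzero}]
The chain $(K_n)$ stabilizes, by Proposition \ref{stable} in the local case and by Proposition \ref{nonlocal} below in general. The system $(H^1(X_n,\cJ_n))$ is Mittag-Leffler: in the local case its terms have finite length, and in general this is part of the theorem on formal functions \cite[Cor.\ 4.1.7]{EGA}. By \eqref{eqn.kernel}, $(\Pic(X_n))$ is Mittag-Leffler. Lemma \ref{gerbe} shows that $\phi$ is injective and that $K_n=K$ for large $n$. For such $n$, Lemma \ref{kummer} shows that $\Br'(X)[\ell]\to\Br'(X_n)[\ell]$ is bijective for every $\ell\geq1$. Taking the union over $\ell$ gives $\Br'(X)\cong\Br'(X_n)$.
\end{proof}

\section{Non-local base rings}
\label{sec:nonlocal}

It remains to remove the local hypothesis from Proposition \ref{stable}. This step is not needed for \cite[Thm.\ 1.2]{KM}.

\begin{proposition}\label{nonlocal}
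The chain $(K_n)$ stabilizes for every $I$-adically complete Noetherian $\Q$-algebra $A$.
\end{proposition}

\begin{proof}
Put $\cJ=I\cO_X$, so that $\cJ_n=\cJ/I^n\cJ$, and consider the finite $A$-module $M=H^2(X,\cJ)$. By the theorem on formal functions \cite[Cor.\ 4.1.7]{EGA}, we have $M=\invlim H^2(X_n,\cJ_n)$, and the kernels $M_n$ of the projections define the $I$-adic topology on $M$. The maps in \eqref{eqn.image} thus give a homomorphism $o\colon K_0\to M$ with $K_n=o^{-1}(M_n)$. By the Artin-Rees lemma, for large $n$ no nonzero element of $M_n$ is killed by $I$. It suffices therefore to prove that $I\cdot o(K_n)=0$ for large $n$, since then $K_n=\mathrm{Ker}(o)$.

Choose finitely many maximal ideals such that each associated prime of $M$ lies in one of them. They all contain $I$, and $M$ embeds in the product of its completions at these ideals. So we may fix one of them, $\m$, and prove the vanishing in $\widehat M_\m$. Let $Y_j=X\otimes_AA/\m^{j+1}$ and $Z_j=Y_j\times_XX_0$. By the Artin-Rees lemma, the filtrations $(\cJ\cap\m^j\cO_X)$ and $(\m^j\cJ)$ of $\cJ$ are cofinal with each other. The theorem on formal functions then gives
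\[
\widehat M_\m=\invlim_jH^2(Y_j,I\cO_{Y_j}).
\]

Note that $Y_n\subset X_n$. Applying Proposition \ref{stable} over $\widehat A_\m$, we find that for large $n$ and all $L\in K_n$, the bundle $L|_{Y_0}$ extends to every $Y_j$. Fix such $n$ and $L$, fix $j$, and let $E$ be an extension to $Y_j$. Then $L'=L|_{Z_j}\otimes E^{-1}|_{Z_j}$ is trivial on $Y_0$, so by \eqref{eqn.obs} it comes from a class $v\in H^1(Z_j,\m\cO_{Z_j})$. The image of $o(L)$ in $H^2(Y_j,I\cO_{Y_j})$ is the obstruction to extending $L|_{Z_j}$ to $Y_j$, which equals that of $L'$. The exponential maps the sequence
\[
0\to I\cO_{Y_j}\to\m\cO_{Y_j}\to\m\cO_{Z_j}\to0
\]
to the sequence $1\to1+I\cO_{Y_j}\to\cO_{Y_j}^\times\to\cO_{Z_j}^\times\to1$. Hence the obstruction of $L'$ is $\delta(v)$, where $\delta$ is the connecting map of the displayed sequence. This map is $A$-linear and $Iv=0$, so $I\delta(v)=0$. As $j$ was arbitrary, $I\cdot o(L)$ vanishes in $\widehat M_\m$.
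\end{proof}

\end{document}
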